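\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\bmm}{\boldsymbol{m}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\RPP}{\mathsf{RPP}}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{conventions}{Conventions}

\title[Poset-nested Hilbert schemes of points on curves]{Poset-nested Hilbert schemes of points on curves:\\ purity, complete intersections and nilpotents}
\author{Claude}
\date{Autonomous unpublished manuscript}

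\begin{document}

\begin{abstract}
Effective divisors on a smooth curve, nested according to a Young diagram, are known to form a reduced local complete intersection of pure dimension. We replace the Young diagram by an arbitrary finite poset and find the exact range of this theorem. For every choice of degrees, and in every characteristic, we compute the dimension of the moduli space and give a necessary and sufficient condition for purity. We prove that the moduli space is a local complete intersection if and only if it is Gorenstein, if and only if an associated poset has no crown. Finally, we show that triple nested Hilbert schemes can be nonreduced, and that for general posets reducedness and the Cohen--Macaulay property depend on the characteristic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $C$ be a smooth curve and $P$ a finite poset. A \emph{labelling} of $P$ is an order preserving map $\bn\colon P\to\BN$. It determines a scheme $C^{[\bn]}$ parametrising tuples $(Z_x)_{x\in P}$ of effective divisors on $C$ such that
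\[
\deg Z_x=\bn(x),\qquad Z_x\subset Z_y\ \text{ whenever } x\le y.
\]
When $P$ is a Young diagram, this is Monavari's \emph{double nested Hilbert scheme} \cite{Mon1}. In that case, and in characteristic $0$, Graffeo, Lella, Monavari, Ricolfi and Sammartano \cite{GLMRS} proved that the components of $C^{[\bn]}$ correspond to the factorisations of $\bn$ and all have the same, explicit, dimension. They deduced that $C^{[\bn]}$ is a reduced local complete intersection.

We determine all pairs $(P,\bn)$ for which these conclusions hold. In brief:
\begin{enumerate}
\item The description of the components is always valid, and there is a dimension formula for all $(P,\bn)$.
\item Purity is equivalent to a separation condition on a poset $P_{\bn}$.
\item Being a local complete intersection is equivalent to being Gorenstein, and to the absence of crowns in $P_{\bn}$. It implies purity and reducedness.
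\item Purity, the Gorenstein property and reducedness can all fail for three-dimensional diagrams.
\end{enumerate}

\subsection{Main results}
A subset of $P$ is \emph{connected} if it is nonempty and its comparability graph is connected. We write $b_0(Q)$ for the number of connected components of $Q\subset P$. A \emph{factorisation} of $\bn$, of \emph{length} $r$, is an unordered expression $\bn=\one_{U_1}+\dots+\one_{U_r}$ as a sum of indicator functions of connected upper sets. For $i\geq 1$ put
\[
W_i=\{x\in P\mid \bn(x)\ge i\},\qquad L_i=\{x\in P\mid \bn(x)=i\}.
\]
The \emph{skeleton} $P_{\bn}$ is the set of connected components of $L_1,L_2,\dots$, with the partial order generated by that of $P$. The scheme $C^{[\bn]}$ depends only on the labelled skeleton.

We call $P$ \emph{separated} if, for every $x\in P$, distinct components of $P_{>x}$ lie in distinct components of $P\setminus P_{\le x}$.

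\begin{thm}\label{thmA}
Let $C$ be a smooth curve and $\bn$ a labelling of a finite poset $P$.
\begin{enumerate}
\item The scheme $C^{[\bn]}$ is connected and generically smooth. Its irreducible components are in bijection with the factorisations of $\bn$, and the dimension of a component is the length of its factorisation.
\item One has $\dim C^{[\bn]}=\sum_{i\ge1}b_0(W_i)$.
\item The scheme $C^{[\bn]}$ is of pure dimension if and only if $P_{\bn}$ is separated.
\end{enumerate}
\end{thm}

A \emph{crown} in $P$ consists of distinct elements $x_i,y_i$, indexed by $i\in\BZ/m$ with $m\ge2$, whose only strict relations are $x_i<y_i>x_{i+1}$. For $m=2$ we require in addition that no $z\in P$ satisfies $x_1,x_2\le z\le y_1,y_2$. A subset $Q\subset P$ is \emph{convex} if $x\le z\le y$ and $x,y\in Q$ imply $z\in Q$.

\begin{thm}\label{thmB}
Let $C$ be a smooth curve and $\bn$ a labelling of a finite poset $P$. The following are equivalent:
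\begin{itemize}
\item[(a)] $C^{[\bn]}$ is a local complete intersection,
\item[(b)] $C^{[\bn]}$ is Gorenstein,
\item[(c)] $P_{\bn}$ has no crown,
\item[(d)] every connected convex subset of $P_{\bn}$ has contractible order complex.
\end{itemize}
When they hold, $C^{[\bn]}$ is reduced and of pure dimension.
\end{thm}

Both theorems concern a single labelling. Their consequences for a fixed shape are in Corollaries~\ref{cor:shapes} and~\ref{cor:diagrams}. The main implication is (b)$\Rightarrow$(c). For $C=\BA^1$, a homogeneous generator of the dualising sheaf has the same total order of poles on every component. We express this order through Betti numbers of convex subsets, and use a crown to produce two components on which it differs.

No criterion depending only on $(P,\bn)$ can describe reducedness or the Cohen--Macaulay property, by the second part of our last result.

\begin{thm}\label{thmC}
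Let $C$ be a smooth curve over $\bfk$.
\begin{enumerate}
\item There are a finite lower set $\lambda\subset\BN^3$ and a labelling $\bn\colon\lambda\to\{0,1,2\}$ such that $C^{[\bn]}$ is nonreduced in every characteristic. There is also a labelling of a box in $\BN^3$ for which $C^{[\bn]}$ is pure, nonreduced and not Cohen--Macaulay.
\item For every integer $q\ge2$ there is a pair $(P,\bn)$, independent of $\bfk$, such that
\[
C^{[\bn]}\text{ is reduced}\iff C^{[\bn]}\text{ is Cohen--Macaulay}\iff q\neq0\text{ in }\bfk.
\]
\end{enumerate}
\end{thm}

\subsection{Relation to earlier work}
For Young diagrams, the components were also found by Schimpf \cite{Sch}. Monavari \cite{Mon2} later proved that skew nested Hilbert schemes, whose shapes are again planar, are reduced local complete intersections. Corollary~\ref{cor:diagrams} recovers this and the corresponding statement of \cite{GLMRS}. We claim no novelty for Theorem~\ref{thmA}\,(1): the argument of \cite{GLMRS,Sch} carries over, and the description of components by factorisations appears in substance in the toric case of the work of Bouthier, Ng\^o and Sakellaridis \cite[Sec.~3]{BNS}. The irreducible labellings are described in \cite{BGM}.

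The two classes of posets come from representation theory. The separation condition is due to Bautista and Larri\'on \cite{BL}, and crown-free posets correspond to Dr\"axler's completely separating algebras \cite{Dra}. Section~\ref{sec:posets} reproves what we need of this theory in topological language. We also borrow the uncrossing argument for supermodular functions, the count of relations of an incidence algebra by components of open intervals (cf.~\cite{Cib}), and the removal of doubly irreducible elements \cite{KR}. Section~\ref{sec:nil} uses tight hypergraphs \cite{ABN}, and Vandermonde determinants as equations for colourings (cf.~\cite{Lov}).

\subsection{Some open problems}
We do not classify the reduced, or the Cohen--Macaulay, schemes $C^{[\bn]}$ over a fixed field. Theorem~\ref{thm:tight} does so for one family, where the answer is homological. We also do not know whether, over a fixed field, these two properties depend only on the unlabelled poset $P_{\bn}$.

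\begin{conventions}
The field $\bfk$ is algebraically closed, of any characteristic. Curves are connected and quasiprojective. Topological notions for a poset refer to its order complex, whose simplices are the nonempty chains. Homology has rational coefficients unless otherwise stated, $b_i$ denotes a Betti number and $\chi$ the Euler characteristic.
\end{conventions}

\section{The monoid of labellings of a poset}

\subsection{Separated and crown-free posets}\label{sec:posets}
Call a poset \emph{homotopically discrete} if all its connected components are contractible. If $A,B$ are both upper sets, or both lower sets, then every chain of $A\cup B$ lies in $A$ or in $B$. Thus the Mayer--Vietoris sequence applies to them.

For a minimal element $x$ of a poset $Q$, let $\partial_x$ be the composition
\[
H_1(Q)\to H_1(Q,Q\setminus x)\cong H_1(Q_{\ge x},Q_{>x})\hookrightarrow H_0(Q_{>x}).
\]
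It is natural for inclusions of subposets containing $x$, and it kills classes coming from subposets not containing $x$. There is a dual map $\partial_y\colon H_1(Q)\to H_0(Q_{<y})$ for $y$ maximal.

\begin{lemma}\label{lem:graph}
Let $L$ be a set of minimal elements of $Q$. Suppose that $Q\setminus L$ and the posets $Q_{>x}$, for $x\in L$, are homotopically discrete. Then $Q$ is homotopy equivalent to a graph, and $(\partial_x)_{x\in L}$ is injective on $H_1(Q)$. If $L=\{x\}$, then $Q$ is homotopically discrete if and only if distinct components of $Q_{>x}$ lie in distinct components of $Q\setminus x$.
\end{lemma}

\begin{proof}
One obtains $Q$ from $Q\setminus L$ by attaching a cone over each $Q_{>x}$. So $Q$ is homotopy equivalent to the graph whose vertices are the elements of $L$ and the components of $Q\setminus L$, and in which each component of $Q_{>x}$ gives an edge from $x$ to the component of $Q\setminus L$ containing it. For $L=\{x\}$ this graph is a forest exactly when it has no multiple edge. Injectivity follows from the exact sequence of $(Q,Q\setminus L)$, since $H_1(Q\setminus L)=0$.
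\end{proof}

\begin{prop}\label{prop:posets}
Let $P$ be a finite poset.
\begin{enumerate}
\item $P$ is separated if and only if all its upper sets are homotopically discrete.
\item $P$ has no crown if and only if all its convex subsets are homotopically discrete.
\end{enumerate}
In particular, crown-free posets and posets with a maximum are separated.
\end{prop}

\begin{proof}
(1) Let $U$ be minimal among the upper sets that are not homotopically discrete, and let $x$ be any minimal element of $U$. By Lemma~\ref{lem:graph}, two components of $P_{>x}$ lie in one component of $U\setminus x\subset P\setminus P_{\le x}$. So $P$ is not separated. For the converse, apply the lemma to the upper set $\{x\}\cup(P\setminus P_{\le x})$.

(2) Let $Q$ be the convex hull of a crown. It is covered by the cones $Q_{\ge x_i}$. If $m\ge3$, only consecutive cones meet, $Q_{\ge x_i}\cap Q_{\ge x_{i+1}}$ has maximum $y_i$, and triple intersections are empty. By the nerve theorem, $Q$ has the homotopy type of a circle. If $m=2$, each element of $Q_{\ge x_1}\cap Q_{\ge x_2}$ lies below exactly one of $y_1,y_2$. The intersection is then disconnected, so $H_1(Q)\neq0$.

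Conversely, let $Q$ be minimal among the convex subsets that are not homotopically discrete, and let $x\in Q$ be minimal. By Lemma~\ref{lem:graph}, some path $z_0,\dots,z_t$ in the comparability graph of $Q\setminus x$ joins two different components of $Q_{>x}$. Take a shortest such path. Then $t\ge2$, the path is induced, and $z_1,\dots,z_{t-1}$ are incomparable with $x$. So $x,z_0,\dots,z_t$ is an induced cycle of length at least $4$, and by transitivity its relations alternate. If $t=2$, an element $z$ with $x,z_1\le z\le z_0,z_2$ would lie in $Q_{>x}$ and join $z_0$ to $z_2$ there. Hence the cycle is a crown.
\end{proof}

\subsection{Factorisations}
Labellings form a monoid $\RPP^P$ under addition. A \emph{decomposition} of $\bn$ is a list $\mathcal A=(A_1,\dots,A_s)$ of upper sets, possibly empty or disconnected, with $\bn=\sum_a\one_{A_a}$. Passing to connected components gives a factorisation of length $\sum_ab_0(A_a)$. The decomposition $(W_i)_i$ gives the \emph{standard factorisation}.

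Elements of disjoint upper sets are incomparable. Hence, if $U$ is a connected upper set, $\one_U$ is not a sum of two nonzero labellings.

Define the \emph{weight} of $\bn$ by the following sum over the nonempty chains of $P$:
\begin{equation}\label{eq:weight}
\omega(\bn)=\sum_{\sigma}(-1)^{\dim\sigma}\,\bn(\min\sigma).
\end{equation}
It is additive, and $\omega(\one_A)=\chi(A)$ for every upper set $A$. In terms of the M\"obius function it equals $\sum_{x\le y}\mu(x,y)\bn(x)$, so for Young diagrams it is the weight of \cite{GLMRS}.

Call $\bn$ \emph{strict} if it is positive and $x<y$ implies $\bn(x)<\bn(y)$. In this case each $L_i$ is an antichain, and $\bn-\one_A$ is a labelling for every upper set $A$. In particular, the sets
\begin{equation}\label{eq:V}
V_i=\{\bn-\one_A\ge i\}=W_i\setminus(A\cap L_i)
\end{equation}
are upper sets.

\begin{theorem}\label{thm:lengths}
Let $\bn\in\RPP^P$.
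\begin{enumerate}
\item The standard factorisation has maximal length.
\item If $P$ is separated, all factorisations of $\bn$ have length $\omega(\bn)$.
\item If $P$ is not separated and $\bn$ is strict, then $\bn$ has factorisations of different lengths.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) For upper sets $A,B$, the Mayer--Vietoris sequence gives
\begin{equation}\label{eq:super}
b_0(A)+b_0(B)\le b_0(A\cup B)+b_0(A\cap B),
\end{equation}
with equality if and only if $H_0(A\cap B)\to H_0(A)\oplus H_0(B)$ is injective. In a decomposition, replace two nonnested sets $A,B$ by $A\cup B,A\cap B$. The length does not decrease, and $\sum_a|A_a|^2$ increases. After finitely many steps the sets are nested, and then the nonempty ones are the nonempty $W_i$.

(2) By Proposition~\ref{prop:posets}, $\omega(\one_U)=1$ for every connected upper set $U$.

(3) Let $U$ be minimal among the upper sets that are not homotopically discrete. Choose $x\in U$ with $j=\bn(x)$ smallest. Then $x$ is minimal in $U$ and $U\subset W_j$. By Lemma~\ref{lem:graph}, two components of $P_{>x}$ lie in one component of $W_j\setminus x$. Put $A=P_{\ge x}$ and consider the decomposition $(A,V_1,V_2,\dots)$ given by \eqref{eq:V}. Here $A$ is connected, $V_j=W_j\setminus x$ and $A\cap V_j=P_{>x}$. So \eqref{eq:super} is strict for $A$ and $V_j$, and replacing them by their union and intersection changes the length.
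\end{proof}

\subsection{The defect of a decomposition}
Lengths cannot detect a crown in a separated poset, so we introduce a second invariant. Put $\delta(Q)=b_0(Q)-\chi(Q)$, which vanishes when $Q$ is homotopically discrete. The \emph{defect} of $\mathcal A=(A_1,\dots,A_s)$ is
\[
D(\mathcal A)=\sum_{a,b=1}^s\delta(A_a\setminus A_b).
\]

\begin{prop}\label{prop:defect}
Suppose that $P$ has a crown and that $\bn$ is strict. Then $\bn=\bn'+\bn''$ in $\RPP^P$, where $\bn'$ has two decompositions with the same number of sets and different defects.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:posets}, we can choose $j\le l$ such that $\Omega=W_j\setminus W_{l+1}$ has a convex subset that is not homotopically discrete. Take $l-j$ minimal. Then $j<l$, and every convex subset of $\Omega$ that misses $L_j$ or $L_l$ is homotopically discrete.

\emph{Step 1: homology of convex subsets of $\Omega$.} Let $Q\subset\Omega$ be convex. Lemma~\ref{lem:graph} applies with $L=Q\cap L_j$, and its dual applies with $L=Q\cap L_l$. Thus $Q$ is homotopy equivalent to a graph, $\delta(Q)=b_1(Q)$, and both $(\partial_x)_{x\in Q\cap L_j}$ and $(\partial_y)_{y\in Q\cap L_l}$ are injective on $H_1(Q)$.

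If $Q'$ is a lower set of $Q$, then $Q'_{<y}=Q_{<y}$ for $y\in Q'$, so $H_1(Q')\to H_1(Q)$ is injective. Dually, the same holds for upper sets. Every convex subset is a lower set of an upper set, and therefore $H_1(\Omega)\neq0$. Choose $x\in L_j$ with $\partial_x\ne0$ on $H_1(\Omega)$. As $H_1(\Omega\setminus x)$ injects into $\ker\partial_x$, we have
\begin{equation}\label{eq:drop}
b_1(\Omega\setminus x)<b_1(\Omega).
\end{equation}

\emph{Step 2: the two decompositions.} Put $A=P_{\ge x}\cup W_{l+1}$, define $V_i$ by \eqref{eq:V}, and set
\[
\bn'=\sum_{i=j}^{l+1}\one_{W_i},\qquad \mathcal A=(W_j,\dots,W_{l+1}),\qquad \mathcal A'=(A,V_j,\dots,V_l).
\]
Both lists decompose $\bn'$, because $A$ is the disjoint union of $W_{l+1}$ and the sets $A\cap L_i$ for $j\le i\le l$. The difference $\bn''=\bn-\bn'$ is the sum of the remaining $\one_{W_i}$.

All the sets listed lie between $W_{l+1}$ and $W_j$. Their differences are thus convex subsets of $\Omega$, and only those meeting both $L_j$ and $L_l$ can contribute to the defect. For $\mathcal A$ the only one is $\Omega$, so $D(\mathcal A)=b_1(\Omega)$.

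For $\mathcal A'$, each $A\setminus V_i$ has minimum $x$ and contributes $0$. Moreover, $V_i$ misses $L_j$ when $i>j$, and contains $L_l$ when $i<l$. Since $V_j=W_j\setminus x$, the only differences left are
\[
Q_1=V_j\setminus A=\Omega\setminus A,\qquad Q_2=V_j\setminus V_l=(\Omega\setminus x)\setminus(L_l\setminus A).
\]
These are lower sets of $\Omega\setminus x$, so $H_1(Q_1)$ and $H_1(Q_2)$ inject into $H_1(\Omega\setminus x)$. No $y\in L_l$ lies in both $Q_1$ and $Q_2$. A class in both images is therefore killed by every $\partial_y$, and is zero. By \eqref{eq:drop},
\[
D(\mathcal A')=b_1(Q_1)+b_1(Q_2)\le b_1(\Omega\setminus x)<D(\mathcal A).\qedhere
\]
\end{proof}

The defect will enter the geometry through the following quantities. For connected upper sets $U,U'$, and a factorisation $T=(U_1,\dots,U_r)$, put
\[
c(U,U')=b_0(U\setminus U')+b_0(U'\setminus U)-b_0(U\cup U'),\qquad \gamma(T)=\sum_{i<j}c(U_i,U_j).
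\]

\begin{lemma}\label{lem:gamma}
Let $P$ be separated. Let $\mathcal A=(A_1,\dots,A_s)$ be a decomposition of $\bn$, with associated factorisation $T$. Then $\gamma(T)-D(\mathcal A)$ depends only on $\bn$ and $s$.
\end{lemma}

\begin{proof}
For upper sets $A,B$ put $\beta(A,B)=b_0(A)-b_0(A\setminus B)$. This is additive over the components of $A$. It is also additive over the components of $B$. Indeed, if $B,B'$ are disjoint upper sets, then $A$ is the union of its lower sets $A\setminus B$ and $A\setminus B'$. Since $H_1(A)=0$, Mayer--Vietoris gives $\beta(A,B\cup B')=\beta(A,B)+\beta(A,B')$.

On upper sets we have $b_0(A)=\omega(\one_A)$. Hence $b_0(U\cup U')=2-b_0(U\cap U')$, and
\[
c(U,U')=\omega(\one_U\one_{U'})-\beta(U,U')-\beta(U',U).
\]
Sum over all ordered pairs $(i,j)$, using $c(U,U)=-1$ and $r=\omega(\bn)$. With $\bn^2$ the pointwise square, this gives
\begin{align*}
2\gamma(T)-\omega(\bn)&=\omega(\bn^2)-2\sum_{a,b}\beta(A_a,A_b)\\
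&=\omega(\bn^2)-2s\,\omega(\bn)+2\sum_{a,b}b_0(A_a\setminus A_b).
\end{align*}
Finally, a chain $\sigma$ lies in $A_a\setminus A_b$ if and only if $\min\sigma\in A_a$ and $\max\sigma\notin A_b$. So
\[
\sum_{a,b}\chi(A_a\setminus A_b)=\sum_\sigma(-1)^{\dim\sigma}\,\bn(\min\sigma)\bigl(s-\bn(\max\sigma)\bigr)
\]
also depends only on $\bn$ and $s$.
\end{proof}

\section{Components: classification, dimension and purity}

\subsection{The moduli space and its local structure}
Let $C^{(d)}$ be the smooth $d$-dimensional variety of effective divisors of degree $d$ on $C$. We define $C^{[\bn]}\subset\prod_{x}C^{(\bn(x))}$ as the closed subscheme whose $B$-points are the tuples of relative effective divisors $Z_x\subset C\times B$ with $Z_x\subset Z_y$ for $x\le y$.

Such an inclusion means that $Z_y=Z_x+E$ for a unique relative effective divisor $E$. In particular, nested families of equal degree coincide. Hence
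\begin{equation}\label{eq:skeleton}
C^{[\bn]}\cong C^{[\bar\bn]},
\end{equation}
where $\bar\bn$ is the induced labelling of $P_{\bn}$. This labelling is strict.

Write $X_{\bn}=(\BA^1)^{[\bn]}$. This affine scheme parametrises monic polynomials $f_x(z)$ of degree $\bn(x)$ with $f_x\mid f_y$ for $x\le y$. Scaling $z$ gives its coordinate ring a positive grading.

\begin{lemma}\label{lem:local}
The sum map $C^{[\bmm]}\times C^{[\bmm']}\to C^{[\bmm+\bmm']}$ is \'etale at pairs with disjoint supports. The scheme $C^{[\bn]}$ is reduced, Cohen--Macaulay, or Gorenstein if and only if $X_{\bn}$ is. If $X_{\bmm+\bmm'}$ is Gorenstein, so is $X_{\bmm}$.
\end{lemma}

\begin{proof}
Over an Artinian local base, a nested family splits uniquely according to the points of its support. This proves the first claim. Each piece depends only on the formal neighbourhood of its point in $C$. A closed point of $C^{[\bn]}$ has the form $\sum_i\bmm_i\cdot p_i$, with distinct $p_i\in C$ and labellings $\bmm_i$ adding up to $\bn$. Its completed local ring is therefore $\widehat\bigotimes_i\widehat{\mathcal O}_{X_{\bmm_i},0}$, which does not depend on $C$. The three properties can be checked on these rings. For the last claim, add $\bmm'\cdot p$ to a given point of $X_{\bmm}$, with $p$ outside its support.
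\end{proof}

\subsection{Irreducible components}
For a factorisation $T=(U_1,\dots,U_r)$ of $\bn$, consider
\[
\psi_T\colon C^r\to C^{[\bn]},\qquad (t_1,\dots,t_r)\mapsto\sum_i\one_{U_i}\cdot t_i.
\]
By \eqref{eq:skeleton} we have $C^{[\one_{U_i}]}\cong C$. So $\psi_T$ is \'etale away from the diagonals, by Lemma~\ref{lem:local}.

\begin{proof}[Proof of Theorem~\ref{thmA}]
The map $\psi_T$ is finite, because its composition with $(Z_x)_x\mapsto\sum_xZ_x$ is finite. Its image $Y_T$ is thus closed and irreducible of dimension $r$, and $C^{[\bn]}$ is smooth at a general point of $Y_T$. Factorising each $\bmm_i$ in a point $\sum_i\bmm_i\cdot p_i$ shows that the $Y_T$ cover $C^{[\bn]}$. Since the $\one_{U_i}$ are irreducible, a point $\psi_T(t_1,\dots,t_r)$ with distinct $t_i$ lies in no other $Y_{T'}$. So the $Y_T$ are the distinct irreducible components. They all contain the points $\bn\cdot p$, and (1) follows.

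Part (2) is now Theorem~\ref{thm:lengths}\,(1). For part (3), use \eqref{eq:skeleton} and apply Theorem~\ref{thm:lengths}\,(2),(3) to the strict labelling $\bar\bn$.
\end{proof}

\section{Local equations and the Gorenstein property}

\subsection{Equations in a smooth ambient space}

\begin{prop}\label{prop:lci}
If $P$ has no crown, then for every $\bn\in\RPP^P$ the scheme $C^{[\bn]}$ is a reduced local complete intersection of pure dimension $\omega(\bn)$.
\end{prop}

\begin{proof}
Let $\hat P$ be $P$ with a new minimum $\hat0$, labelled $0$. Put $d_{xy}=\bn(y)-\bn(x)$, and let $M=\prod C^{(d_{xy})}$, the product over the cover relations of $\hat P$. A point of $M$ attaches a divisor to each saturated chain, by summing along it. Taking differences $Z_y-Z_x$ identifies $C^{[\bn]}$ with the subscheme of $M$ on which this divisor depends only on the endpoints of the chain.

For each $x<y$ in $\hat P$, and each component of the open interval $(x,y)$, choose a saturated chain from $x$ to $y$ through that component. It suffices to equate the divisors of the chosen chains. To see this, argue by induction on the size of $(x,y)$. Two chains through a common element of $(x,y)$ give the same divisor by the inductive hypothesis. Two comparable elements of $(x,y)$ lie on a common chain. So the divisor depends only on the component.

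The diagonal of $C^{(d)}\times C^{(d)}$ is locally cut out by $d$ equations. Thus $C^{[\bn]}\subset M$ is locally cut out by $e$ equations, where
\[
\dim M-e=\sum_{x<y\text{ in }\hat P}\bigl(1-b_0((x,y))\bigr)\,d_{xy}.
\]
Each $(x,y)$ is convex in $P$, so $b_0((x,y))=\chi((x,y))$ by Proposition~\ref{prop:posets}. The right hand side then becomes
\[
\sum_{\sigma\subset\hat P}(-1)^{\dim\sigma-1}\bigl(\bn(\max\sigma)-\bn(\min\sigma)\bigr),
\]
a sum over chains. For a chain $\sigma\subset P$, the terms of $\sigma$ and $\sigma\cup\{\hat0\}$ add up to $(-1)^{\dim\sigma}\bn(\min\sigma)$. Hence $\dim M-e=\omega(\bn)$.

By Theorem~\ref{thmA}\,(1) and Theorem~\ref{thm:lengths}\,(2), $C^{[\bn]}$ has pure dimension $\omega(\bn)$. So it is a local complete intersection. Being Cohen--Macaulay and generically smooth, it is reduced.
\end{proof}

\subsection{Poles of a canonical form}
Let $X$ be a reduced Gorenstein $\bfk$-scheme of finite type and pure dimension $r$. We use the standard description of its dualising sheaf $\mathcal K_X$ by regular differential forms \cite{KW}. It is an invertible subsheaf of the sheaf of rational $r$-forms, equal to $\Omega^r_X$ on the smooth locus. It is compatible with \'etale pullback and with products with affine spaces. For a complete intersection in affine space, it is generated by the Poincar\'e residue.

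\begin{lemma}\label{lem:pair}
Let $P$ be separated and let $U,U'$ be connected upper sets. Then $X_{\one_U+\one_{U'}}$ is a reduced complete intersection. Its dualising sheaf has a generator whose pullback under $\psi_{(U,U')}$ is $(t-t')^{-c(U,U')}\,dt\wedge dt'$.
\end{lemma}

\begin{proof}
If $U\cap U'=\varnothing$, then $\psi_{(U,U')}$ is an isomorphism and $c(U,U')=0$. Otherwise $U\cup U'$ is connected, and so is $U\cap U'$, because $b_0(U\cup U')+b_0(U\cap U')=2$. The skeleton then consists of a maximum, labelled $2$, and of
\[
h=b_0(U\setminus U')+b_0(U'\setminus U)=c(U,U')+1
\]
elements labelled $1$. So the scheme is the complete intersection
\[
\{u_i^2-au_i+b=0\ \text{ for }1\le i\le h\}\subset\BA^{h+2}.
\]
It is reduced because it is generically smooth, and its residue form is $\pm\,da\wedge db/\prod_i(2u_i-a)$. The map $\psi_{(U,U')}$ is given by $a=t+t'$, $b=tt'$ and $u_i\in\{t,t'\}$. The pullback is thus $\pm(t-t')^{1-h}dt\wedge dt'$.
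\end{proof}

\begin{prop}\label{prop:poles}
Let $P$ be separated and $\bn\in\RPP^P$. If $X_{\bn}$ is Gorenstein, then $\gamma(T)$ is the same for all factorisations $T$ of $\bn$.
\end{prop}

\begin{proof}
The scheme $X=X_{\bn}$ has pure dimension $r=\omega(\bn)$, and it is reduced because it is Cohen--Macaulay and generically smooth. The sections of $\mathcal K_X$ form an invertible graded module over a positively graded ring. By Nakayama's lemma, it has a homogeneous generator $\eta$.

Let $T=(U_1,\dots,U_r)$ and write $\psi_T^*\eta=\phi\,dt_1\wedge\dots\wedge dt_r$. Away from the diagonals $\psi_T$ is \'etale, so the rational function $\phi$ has no zeros or poles there. For $i<j$, the map $\psi_T$ factors as
\[
\BA^2\times\BA^{r-2}\xrightarrow{\ \psi_{(U_i,U_j)}\times\mathrm{id}\ }X_{\one_{U_i}+\one_{U_j}}\times\BA^{r-2}\longrightarrow X.
\]
By Lemma~\ref{lem:local}, the second map is \'etale at the image of a general point of $\{t_i=t_j\}$. There, $\eta$ pulls back to a local generator of the dualising sheaf. By Lemma~\ref{lem:pair}, $\phi$ has order $-c(U_i,U_j)$ along $\{t_i=t_j\}$. Up to a nonzero constant, therefore,
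\[
\psi_T^*\eta=\prod_{i<j}(t_i-t_j)^{-c(U_i,U_j)}\,dt_1\wedge\dots\wedge dt_r.
\]
Since $\psi_T$ commutes with scaling, $r-\gamma(T)=\deg\eta$ for every $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
By \eqref{eq:skeleton}, we may assume that $\bn$ is strict and $P=P_{\bn}$. Proposition~\ref{prop:posets} gives (c)$\Leftrightarrow$(d). Proposition~\ref{prop:lci} gives (c)$\Rightarrow$(a) and the final assertion, and (a)$\Rightarrow$(b) always holds.

Assume (b). Then $C^{[\bn]}$ is connected and Cohen--Macaulay, hence pure, so $P$ is separated by Theorem~\ref{thmA}. Suppose that $P$ has a crown, and write $\bn=\bn'+\bn''$ as in Proposition~\ref{prop:defect}. By Lemma~\ref{lem:gamma}, the function $\gamma$ is not constant on the factorisations of $\bn'$. But $X_{\bn'}$ is Gorenstein by Lemma~\ref{lem:local}. This contradicts Proposition~\ref{prop:poles}.
\end{proof}

\subsection{Classification of shapes}

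\begin{corollary}\label{cor:shapes}
The scheme $C^{[\bn]}$ is pure for all $\bn\in\RPP^P$ if and only if $P$ is separated. It is a local complete intersection for all $\bn\in\RPP^P$ if and only if $P$ has no crown.
\end{corollary}

\begin{proof}
Sufficiency follows from Theorem~\ref{thm:lengths}\,(2) and Proposition~\ref{prop:lci}. For necessity, apply Theorems~\ref{thmA} and~\ref{thmB} to any strict labelling.
\end{proof}

For a finite lower set $\lambda\subset\BN^d$, let $\Gamma_\lambda$ be the simple graph with a vertex $v$ whenever $e_v\in\lambda$, and an edge $vw$ whenever $e_v+e_w\in\lambda$.

\begin{corollary}\label{cor:diagrams}
The scheme $C^{[\bn]}$ is a reduced local complete intersection for all $\bn\in\RPP^\lambda$ if and only if $\Gamma_\lambda$ is a forest. It is also one for every labelling of a finite convex subset of $\BZ^2$.
\end{corollary}

\begin{proof}
A cycle in $\Gamma_\lambda$ gives a crown made of elements $e_v$ and $e_v+e_w$. Suppose instead that $\Gamma_\lambda$ is a forest. Since $\lambda$ is closed under coordinatewise minimum, it has no crown with $m=2$.

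Deleting an element $z$ with at most one upper cover and at most one lower cover preserves the existence of a crown with $m\ge3$. Indeed, if $z=x_i$ it can be replaced by its upper cover, since no other $x_k$ lies below both $y_{i-1}$ and $y_i$. The case $z=y_i$ is dual.

If $|\lambda|>1$, choose a vertex $v$ with at most one neighbour $w$, and let $a$ be the largest $v$-th coordinate in $\lambda$. The elements with $v$-th coordinate $a$ form a chain $ae_v<ae_v+e_w<\cdots$. They can be deleted in this order by steps of the above kind. What remains is a smaller lower set whose graph is a forest. By induction, $\lambda$ has no crown.

In particular, rectangles have no crown. By Proposition~\ref{prop:posets}, neither do their convex subsets. We conclude by Proposition~\ref{prop:lci} and Corollary~\ref{cor:shapes}.
\end{proof}

\section{Nilpotents and the Cohen--Macaulay property}\label{sec:nil}

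\subsection{A homological criterion}
Let $\Sigma$ be a set of $3$-element subsets of $[m]=\{1,\dots,m\}$, with $m\ge4$. It is \emph{tight} if every surjective colouring $[m]\to[3]$ takes three different values on some $c\in\Sigma$. Let $K_\Sigma$ be the complete graph on $[m]$ with the triangles of $\Sigma$ filled in.

Consider the poset $P_\Sigma=[m]\sqcup\Sigma$, where $i<c$ if $i\in c$. Label $[m]$ by $1$ and $\Sigma$ by $2$, and call $X_\Sigma$ the resulting scheme for $C=\BA^1$. Adding a maximum with label $N=2|\Sigma|$ gives a second scheme $X^+_\Sigma$, which is pure by Theorem~\ref{thmA}.

\begin{theorem}\label{thm:tight}
If $\Sigma$ is tight, the following are equivalent:
\begin{itemize}
\item[(a)] $H_1(K_\Sigma;\bfk)=0$,
\item[(b)] $X^+_\Sigma$ is Cohen--Macaulay,
\item[(c)] $X^+_\Sigma$ is reduced,
\item[(d)] $X_\Sigma$ is reduced.
\end{itemize}
\end{theorem}

\begin{proof}
A point of $X_\Sigma$ consists of $x_1,\dots,x_m$ and of quadratic polynomials $f_c=z^2-y_cz+w_c$ with $f_c(x_i)=0$ for $i\in c$. Put $S=\bfk[x_1,\dots,x_m]$. Let $E_c\subset S_1$ be the plane spanned by the $x_i-x_j$ with $i,j\in c$, and let $\theta\colon S_1\to S_2$ be the linear map $x_i\mapsto x_i^2$. Eliminating the $w_c$ gives
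\[
X_\Sigma=\operatorname{Spec}S[y]/I,\qquad I=\bigl(\theta(\ell)-y_c\ell\ \big|\ c\in\Sigma,\ \ell\in E_c\bigr).
\]
For any $3$-element subset $\tau\subset[m]$, let $\Delta_\tau\in S_3$ be its Vandermonde determinant. If $c=\{i,j,k\}\in\Sigma$, $\ell=x_j-x_i$ and $\ell'=x_k-x_i$, then
\begin{equation}\label{eq:vdm}
\pm\Delta_c=\theta(\ell)\ell'-\theta(\ell')\ell\in I.
\end{equation}
The map $[ij]\mapsto x_ix_j(x_i-x_j)$ embeds the $1$-chains of $K_\Sigma$ in $S_3$ and sends the boundary of $\tau$ to $\pm\Delta_\tau$. These boundaries span all $1$-cycles. Hence (a) holds if and only if every $\Delta_\tau$ is a linear combination of the $\Delta_c$ with $c\in\Sigma$.

\smallskip
(a)$\Rightarrow$(b). Let $F$ be the monic polynomial of degree $N$ attached to the maximum, $\Lambda$ the polynomial ring on its coefficients, and $R$ the coordinate ring of $X^+_\Sigma$. We show that $R$ is a finite free $\Lambda$-module. Call a map $[p]\to[N]$ \emph{admissible} if it takes at most two values. The number of such maps is $g_p=N\bigl(1+(N-1)(2^{p-1}-1)\bigr)$.

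We claim that
\[
B_p=\Lambda[x_1,\dots,x_p]\big/\bigl(F(x_i),\,\Delta_\tau\mid i\in[p],\ \tau\subset[p]\bigr)
\]
is generated by $g_p$ elements as a $\Lambda$-module. The ring $B_1$ is free of rank $N$. Put $u_i=x_i-x_1$ for $i\ge2$. The relations $\Delta_{1ij}=0$ read $u_i^2u_j=u_iu_j^2$, so a monomial in the $u_i$ depends only on its support and its degree. Also $0=F(x_1+u_i)=u_iG(u_i)$, with $G$ monic of degree $N-1$ over $B_1$. So $B_p$ is generated over $B_1$ by $1$ and by $N-1$ monomials for each nonempty support. This proves the claim.

In $R$, all the $\Delta_\tau$ vanish by (a). For $i\in c$ we have $f_c=(z-x_i)(z-y_c+x_i)$, so $y_c-x_i$ is a root of the monic polynomial $F(z)/(z-x_i)$. Filter $R$ by the degree in the variables $y_c$. The associated graded ring is then a quotient of
\[
B_m[y]\big/\bigl(y_cE_c,\ y_c^{N-1}\mid c\in\Sigma\bigr)=\bigoplus_{\alpha\in\{0,\dots,N-2\}^\Sigma}y^\alpha\,B_m/(E_c\mid\alpha_c>0).
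\]
Dividing by $E_c$ identifies the variables indexed by $c$, so each summand is some $B_p$. Here $g_p$ counts the admissible maps $\kappa\colon[m]\to[N]$ that are constant on every $c$ with $\alpha_c>0$. Thus $R$ is generated over $\Lambda$ by
\[
g=\sum_{\kappa\text{ admissible}}(N-1)^{\#\{c\in\Sigma\,\mid\,\kappa\text{ is constant on }c\}}
\]
elements.

Now suppose that $F$ has distinct roots $t_1,\dots,t_N$. Each admissible $\kappa$ gives points of the fibre over $F$ with $x_i=t_{\kappa(i)}$. There are $N-1$ choices for $f_c$ if $\kappa$ is constant on $c$, and one otherwise. So the fibre has at least $g$ points. A surjection $\Lambda^g\to R$ is therefore an isomorphism at a dense set of closed points of $\operatorname{Spec}\Lambda$, and hence is injective. So $R$ is free over $\Lambda$, and Cohen--Macaulay.

\smallskip
(b)$\Rightarrow$(c) follows from generic smoothness.

\smallskip
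(c)$\Rightarrow$(d). The projection $X^+_\Sigma\to X_\Sigma$ has the section $F=\prod_cf_c$. So $S[y]/I$ is a subring of $R$.

\smallskip
(d)$\Rightarrow$(a). At a closed point of $X_\Sigma$, the $x_i$ take at most two values on each $c\in\Sigma$. By tightness they take at most two values in all. So (d) implies $\Delta_\tau\in I$ for every $\tau$. It remains to show that $I\cap S_3$ is spanned by the $\Delta_c$ with $c\in\Sigma$.

Let $\phi$ be a linear form on $S_3$ that kills these $\Delta_c$. Giving each $y_c$ degree $1$, we extend $\phi$ to a form $\Phi$ on $S[y]_3$ that kills $I_3$. The kernel of the multiplication $E_c\otimes S_1\to S_2$ is spanned by $\ell\otimes\ell'-\ell'\otimes\ell$, for a basis $\ell,\ell'$ of $E_c$. By \eqref{eq:vdm}, there is thus a form $\phi_c$ on $S_2$ with
\[
\phi_c(\ell u)=\phi(\theta(\ell)u)\qquad(\ell\in E_c,\ u\in S_1).
\]
Next we choose forms $\phi_{cc'}=\phi_{c'c}$ on $S_1$ such that
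\[
\phi_{cc'}=\phi_{c'}\circ\theta\ \text{ on }E_c,\qquad \phi_{cc'}=\phi_c\circ\theta\ \text{ on }E_{c'}.
\]
For $c=c'$ the two conditions coincide. For $c\ne c'$, the space $E_c\cap E_{c'}$ is zero or is spanned by some $\ell=x_i-x_j$. In the latter case $\theta(\ell)=\ell\,(x_i+x_j)$, and both conditions prescribe the value $\phi(\theta(\ell)(x_i+x_j))$. So these forms exist.

Define $\Phi$ by $\Phi|_{S_3}=\phi$, by $\Phi(y_cv)=\phi_c(v)$ for $v\in S_2$, by $\Phi(y_cy_{c'}u)=\phi_{cc'}(u)$ for $u\in S_1$, and by $\Phi=0$ on cubics in the $y_c$. By construction, $\Phi$ kills the product of each generator of $I$ with each variable. Hence $\phi$ kills $I\cap S_3$, as required.
\end{proof}

\begin{example}\label{ex:mobius}
Let $\Sigma=\{123,234,345,451,512\}$, so that $K_\Sigma$ is a M\"obius strip. A surjective $3$-colouring of $[5]$ has a colour class with one element, say $\{1\}$ by cyclic symmetry. If none of $451$, $512$, $123$ has three colours, then $4,5,2,3$ all have the same colour, which is absurd. So $\Sigma$ is tight. The space of $1$-cycles has dimension $6$ and there are $5$ triangles, so $H_1(K_\Sigma;\bfk)\ne0$. Hence $X_\Sigma$ and $X_\Sigma^+$ are nonreduced in every characteristic.
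\end{example}

\subsection{Triple nested Hilbert schemes}

\begin{lemma}\label{lem:3d}
Let $G=G_1\sqcup G_2$ be a finite poset whose strict relations all go from $G_1$ to $G_2$, and label $G_i$ by $i$. Suppose there are nonempty compact connected plane sets $J_g$, for $g\in G$, such that for $g\ne g'$ the sets $J_g$ and $J_{g'}$ meet if and only if $g$ and $g'$ are comparable. Then $G$ is the labelled skeleton of a labelling of a finite lower set $\lambda\subset\BN^3$.
\end{lemma}

\begin{proof}
Let $\Pi_k\subset\BZ^3$ be the set of points with coordinate sum $k$, and project along $\mathbf e=(1,1,1)$. The unit cubes with opposite vertices $u$ and $u+\mathbf e$, for $u\in\Pi_0$, project onto the tiles $H_u$ of a hexagonal tiling of the plane. The vertices of the tiling correspond bijectively to $\Pi_1\cup\Pi_2$. Two tiles that meet share a vertex from $\Pi_1$ and a vertex from $\Pi_2$.

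Let $N_g$ be the union, over the tiles $H_u$ meeting $J_g$, of the sets
\[
\{u\}\cup\{u+e_i\}_i\ \text{ if }g\in G_1,\qquad \{u+\mathbf e\}\cup\{u+\mathbf e-e_i\}_i\ \text{ if }g\in G_2.
\]
Each $N_g$ is connected, since $J_g$ is. If $g<g'$, some tile meets both $J_g$ and $J_{g'}$, so an element of $N_g$ lies below an element of $N_{g'}$. Comparable points of $\Pi_0\cup\dots\cup\Pi_3$ are at distance at most $3$. So, provided we first dilate the configuration $(J_g)_g$ sufficiently, elements of $N_g$ and $N_{g'}$ are incomparable whenever $J_g\cap J_{g'}=\varnothing$.

Consider the lower set $\bigcup_{k\le1}\Pi_k\cup\bigcup_{g\in G_2}N_g$ of $\BZ^3$. Give $N_g$ the label of $g$, and give all other points the label $0$. This is order preserving. Indeed, the points labelled $2$ are exactly those with coordinate sum at least $2$, and the upper covers of a point of $\Pi_0$ labelled $1$ are labelled $1$. Finally, intersect with a translate of $\BN^3$ containing all the $N_g$. The result is finite and has skeleton $G$.
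\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
By Lemma~\ref{lem:local}, we may take $C=\BA^1$.

(1) The poset $P_\Sigma$ of Example~\ref{ex:mobius} satisfies the hypothesis of Lemma~\ref{lem:3d}, with the segments
\[
\begin{array}{lll}
J_1=\{1\}\times[0,4],&\quad&J_{512}=[1,5]\times\{0\},\\
J_2=\{2\}\times[0,3],&&J_{123}=[1,3]\times\{1\},\\
J_3=\{3\}\times[1,3],&&J_{234}=[2,4]\times\{2\},\\
J_4=\{4\}\times[1,4],&&J_{345}=[3,5]\times\{3\},\\
J_5=\{5\}\times[0,4],&&J_{451}=[1,5]\times\{4\}.
\end{array}
\]
This gives $\lambda\subset\BN^3$ and $\bn$ with $X_{\bn}\cong X_\Sigma$, which is nonreduced. Extend $\bn$ by the value $10$ to a box strictly containing $\lambda$. The skeleton acquires a maximum labelled $10$, so the new scheme is $X^+_\Sigma$. It is pure, and by Theorem~\ref{thm:tight} it is neither reduced nor Cohen--Macaulay.

(2) Take a finite connected $2$-dimensional simplicial complex with first integral homology $\BZ/q$. As long as two vertices are nonadjacent, choose two such vertices with a common neighbour, and add the edge between them together with the triangle it closes. This preserves the homotopy type. We end with a complex $K_\Sigma$ such that $H_1(K_\Sigma;\BZ)=\BZ/q$.

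The set $\Sigma$ is tight. Otherwise, some surjective colouring would define a simplicial map from $K_\Sigma$ to the boundary of a triangle, sending a $3$-cycle of the complete graph onto that boundary. This is impossible because $H_1(K_\Sigma;\mathbb Q)=0$. Since $H_1(K_\Sigma;\bfk)=\bfk/q\bfk$, Theorem~\ref{thm:tight} shows that $X^+_\Sigma$ has the required property.
\end{proof}

\appendix
\section{A worked example}
Label the cube $\{0,1\}^3$ by $\bn(u)=u_1+u_2+u_3$.

\smallskip
\noindent\emph{Without the top vertex.} The skeleton is a crown with $m=3$, which is not separated. The scheme is cut out in $\BA^6$ by
\[
(x_i-x_j)(x_i+x_j-y_{ij})=0,\qquad 1\le i<j\le3.
\]
The standard component $x_1=x_2=x_3$ has dimension $b_0(W_1)+b_0(W_2)=4$. The other four components have dimension $3$.

\smallskip
\noindent\emph{With the top vertex.} The skeleton now has a maximum, so $C^{[\bn]}$ is pure of dimension $3$. The crown is still present, and $\gamma$ detects it. The standard factorisation has
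\[
\gamma=c(W_1,W_2)+c(W_2,W_3)+c(W_1,W_3)=2+2+0=4,
\]
while the factorisation by the three faces $\{u_i=1\}$ has $\gamma=1+1+1=3$. By Proposition~\ref{prop:poles}, $C^{[\bn]}$ is not Gorenstein.

\end{document}
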